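# Sine-kernel determinants with shifts: the Szegő threshold and a universal law beyond it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Its and Kozlowski computed the large-$x$ limit of the ratio of the Fredholm determinants of the shifted and unshifted generalized sine kernels, for a holomorphic amplitude $F$ with $1+F\neq0$. We prove that their formula holds for integrable $F$ under the Szegő condition $\log(1+F)\in L^1$ and a mild condition on $\arg(1+F)$. For linear phase and real $F\ge-1$ we show that the Szegő condition is the exact threshold for a nonzero limit. Beyond the threshold the ratio obeys a universal stretched-exponential law, which we determine including its constant. This settles the critical case $F\equiv-1$.

## 1. Introduction and results

Let $J=[a,b]$ and $c>0$. Let $p$ be real-analytic on $J$ with $p'>0$. For $x>0$ consider the kernels on $J$

$$
S(\lambda,\mu)=\frac{cF(\lambda)}{2\pi(\lambda-\mu)}\sum_{\epsilon=\pm1}\frac{e^{i\epsilon x(p(\lambda)-p(\mu))/2}}{\lambda-\mu+i\epsilon c},\qquad
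\widetilde S(\lambda,\mu)=F(\lambda)\frac{\sin\frac x2(p(\lambda)-p(\mu))}{\pi(\lambda-\mu)} .
$$

Their Fredholm series converge for every $F\in L^1(J)$. We study

$$R_x(F)=\frac{\det(I+S)}{\det(I+\widetilde S)} .$$

If $1+F=e^\nu$ with $\nu\in L^1(J)$, put

$$
\alpha(z)=\exp\int_J\frac{\nu(\mu)}{z-\mu}\frac{d\mu}{2\pi i},\qquad
U_\epsilon(\lambda,\mu)=\frac{\alpha^{-\epsilon}(\lambda)\,\alpha^{\epsilon}(\mu-i\epsilon c)}{2\pi i(\lambda-\mu+i\epsilon c)},
$$

$$\mathcal E(F)=\det(I+U_+)\det(I+U_-).$$

Here $U_\pm$ act on $L^2(\Gamma)$, where $\Gamma$ is a small smooth counterclockwise loop around $J$.

### Previous results

Its and Kozlowski [IK1] proved that $R_x=\mathcal E(F)+O(1/x)$ if $F$ is holomorphic near $J$ and $|F|<1$. In [IK2] they obtained the limit, without a rate, for holomorphic $F$ with $|\arg(1+F)|<\pi$. To my knowledge these are the best results on $R_x$. Both use nonlinear steepest descent, which requires $F$ to be analytic and $1+F$ to have no zeros. The underlying analysis of $\widetilde S$ in [KKMST] explicitly excludes the case $F\equiv-1$.

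### New results

We extend $F$ and $\nu$ by zero outside $J$.

**Theorem 1.** Let $F\in L^1(J)$ and $1+F=e^\nu$ with $\nu\in L^1(J)$. Suppose that

$$\|\operatorname{Im}\nu-\theta\|_{L^\infty(\mathbb R)}<\pi/2\quad\text{for some real }\theta\in C_c(\mathbb R).\tag{1.1}$$

(a) Then $\det(I+\widetilde S)\ne0$ for large $x$, and $R_x(F)\to\mathcal E(F)$ as $x\to\infty$.

(b) If $\operatorname{Re}(1+F)\ge0$, then $\mathcal E(F)\neq0$.

(c) If $F$ is real and of bounded variation, and $\inf(1+F)>0$, then $R_x(F)=\mathcal E(F)(1+O(1/x))$.

Condition (1.1) is automatic for real $F\ge-1$. It also holds whenever $\operatorname{Im}\nu$ is continuous on $J$ and has modulus less than $\pi$ at $a$ and $b$, because the two jumps are then smaller than $\pi$. So part (a) contains the limit theorems of [IK1] and [IK2]. It allows $F$ to be discontinuous and unbounded, and $1+F$ to have zeros.

The main result describes what happens when $-\int\log(1+F)$ is large or infinite. Put

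$$
\kappa_*=\frac12\sum_{j\ge1}\Big(\frac1\pi\sum_{l\ge1}\frac1{(j+l)\sqrt{jl}}-\frac1j\Big),\qquad C_*=\pi e^{\kappa_*}\approx1.78 .
$$

**Theorem 2.** Let $p(\lambda)=\lambda$. Let $F\in L^1(J)$ be real, with $F\ge-1$ and $\int F_+\le M$, where $F_+=\max(F,0)$. Set

$$L=L(x)=-\partial_x\log\det(I+\widetilde S).$$

There is $L_0$ such that, whenever $L\ge L_0$,

$$
R_x(F)=C_*\,N\exp\Big(-\frac{\zeta(3/2)}{\sqrt\pi}\,N\Big)\big(1+O(1/N)\big),\qquad N=2\sqrt{L/c}.\tag{1.2}
$$

Both $L_0$ and the implied constant depend only on $a,b,c,M$.

Thus $F$ and $x$ enter only through the single number $L$, which is defined by the unshifted kernel. The estimate is uniform, so $F$ may depend on $x$. For example, it covers $F=-\gamma$ with $\gamma\uparrow1$ and $x\to\infty$ at arbitrary relative speeds.

**Corollary 3.** Let $p$ and $F$ be as in Theorem 2.

(a) The limit of $R_x(F)$ as $x\to\infty$ exists. It is nonzero if and only if $\log(1+F)\in L^1(J)$. If this condition fails, then $L(x)\to\infty$, so (1.2) holds for all large $x$.

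(b) For $F\equiv-1$,

$$
R_x=\frac{C_*(b-a)}2\sqrt{\frac xc}\;\exp\Big(-\frac{\zeta(3/2)(b-a)}2\sqrt{\frac{x}{\pi c}}\Big)\big(1+O(x^{-1/2})\big).
$$

(c) If $N^2:=-\frac2{\pi c}\int_J\log(1+F)$ is finite and large, then $\mathcal E(F)$ equals the right side of (1.2).

Together with the known asymptotics of the sine-kernel determinant [K, E], part (b) gives the asymptotics of $\det(I+S)$ at $F\equiv-1$, constant included.

Theorem 2 is restricted to linear phase and real $F$. For complex holomorphic $F$ we do not reprove the rate obtained in [IK1].

### Methods and credit

Theorem 1 is proved by a Galerkin argument in $L^2(|1+F|)$, in the spirit of the finite section method [BS].

For Theorem 2, Christoffel–Darboux identities of the kind familiar from Krein systems [De] give bounds that are uniform in $F$ and $x$. These reduce $R_x$ to the square of one Bessel determinant, whose symbol vanishes at the origin.

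Bessel determinants with regular symbols were treated in [BE], and a formula for singular symbols was conjectured in [BK]. We prove the case we need, using the Bessel parametrix of [KMVV] and a deformation of the symbol as in [DIK]. The number $\zeta(3/2)$ also governs gaps in the real Ginibre ensemble [Fo].

## 2. The resolvent form

Put $w=1+F$, $t=x/2$ and $\mathbf e(u)=e^{itu}$. Let $\mathcal P\subset L^2(\mathbb R)$ be the Paley–Wiener space of functions with spectrum in $[-t,t]$. Let $\Pi$ be the operator with kernel $\sin t(u-v)/\pi(u-v)$.

If a kernel $Z$ is analytic near $J\times J$, Cauchy's formula shows that $ZF$ is trace class on $X=L^2(J,(1+|F|)du)$. Its determinant is given by the Fredholm series.

A null vector of $I+\Pi F$ is the restriction of some $f\in\mathcal P$ with $\int wfg=0$ for all $g\in\mathcal P$. When $I+\Pi F$ is invertible, define the symmetric bilinear form

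$$T_x(\psi,\phi)=\int_J\psi F\,(I+\Pi F)^{-1}\phi$$

on functions bounded on $J$. We have $(I+\Pi F)^{-1}\phi=\phi-f$, where $f\in\mathcal P$ satisfies

$$\int wfg=\int F\phi g\qquad(g\in\mathcal P).\tag{2.1}$$

Taking $g=\bar f$ gives

$$T_x(\bar\phi,\phi)=\int F|\phi-f|^2+\|f\|_2^2.$$

If $\phi\in L^2(\mathbb R)$ is orthogonal to $\mathcal P$, the right side equals $\int w|\phi-f|^2-\|\phi\|_2^2$. Hence

$$\operatorname{Re}T_x(\bar\phi,\phi)\ge-\|\phi\|_2^2\qquad\text{if }\operatorname{Re}w\ge0\text{ and }\phi\perp\mathcal P.\tag{2.2}$$

Now let $F\ge-1$ be real. A nonzero $f\in\mathcal P$ is entire and $w=1$ off $J$, so $\int w|f|^2>0$. Thus $I+\Pi F$ is invertible for every $x$. Moreover (2.1) is the Euler equation of a convex functional, so

$$T_x(\bar\phi,\phi)=\min_{f\in\mathcal P}\Big\{\int F|\phi-f|^2+\|f\|_2^2\Big\}\le\int F_+|\phi|^2.\tag{2.3}$$

This minimum is nondecreasing in $F$ and nonincreasing in $x$.

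## 3. Proof of Theorem 1

Sections 3.1–3.3 concern the form $T_x$, which does not involve $p$. We use standard Hardy space theory [Ga]. We may assume that $\theta$ in (1.1) is smooth.

Write $\|f\|_w^2=\int|w||f|^2$ and $r_z(u)=(u-z)^{-1}$. Let $V_x^\pm=\mathbf e^{\pm1}\mathcal P$, the space of $L^2$ functions with spectrum in $\pm[0,x]$.

### 3.1 The limiting problem

The boundary values of $\alpha$ from the half-planes $\mathbb C_\pm$ satisfy $\alpha_-=w\alpha_+$. Since $\operatorname{Re}\nu\in L^1$ and $\operatorname{Im}\nu\in L^2$, the function $\log|\alpha|$ is a Poisson integral in each half-plane. So $\alpha$ and $1/\alpha$ belong to the Smirnov class there. With $\mathsf H$ the Hilbert transform,

$$|w|\,|\alpha_\pm|^{\pm2}=\exp(\pm\mathsf H\operatorname{Im}\nu).$$

These functions are locally integrable. Indeed, $\mathsf H\theta$ is bounded, and Zygmund's theorem applies to $\operatorname{Im}\nu-\theta$ by (1.1).

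Let $\mathcal V^\pm$ be the space of Smirnov-class functions in $\mathbb C_\pm$ with $\|f\|_w<\infty$. Then $\bigcup_xV_x^\pm$ is dense in $\mathcal V^\pm$. To see this, write $\mathcal V^+=O^{-1}H^2(\mathbb C_+)$, where $O$ is outer and $|O|^2=|w|$. By the Beurling–Lax theorem, the functions $e^{isu}/(u+i)$, $s\ge0$, span a dense subspace. Each is the limit, as $y\to\infty$, of $e^{isu}(1-e^{iy(u+i)})/(u+i)\in V^+_{s+y}$. The case of $\mathcal V^-$ follows by conjugation.

For $z\notin J$, consider

$$\frac{1-(\alpha(z)/\alpha(u))^\epsilon}{u-z},$$

which is holomorphic in $u\notin J$. Let $f_z^\epsilon$ be its boundary value from $\mathbb C_{-\epsilon}$, and $g_z^\epsilon$ its boundary value from $\mathbb C_\epsilon$. Then $f_z^\epsilon\in\mathcal V^{-\epsilon}$, and it depends continuously on $z$ by dominated convergence.

The jump relation for $\alpha$ gives $wf_z^\epsilon-g_z^\epsilon=Fr_z$. For $k\in V_x^\epsilon$, the product $g_z^\epsilon k$ is therefore integrable. It is also of Smirnov class, so it lies in $H^1(\mathbb C_\epsilon)$ and has integral zero. Thus

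$$\int Fr_zk=\int wf_z^\epsilon k\qquad(k\in V_x^\epsilon).\tag{3.1}$$

### 3.2 Stability

For $f\in\mathcal P$ put $n(f)=\sup\{|\int wfg|:g\in\mathcal P,\ \|g\|_w\le1\}$.

**Lemma 4.** There is $C$ such that $\|f\|_w\le Cn(f)$ for all large $x$ and all $f\in\mathcal P$. In particular, $I+\Pi F$ is invertible for large $x$.

*Proof.* Put $k=\mathbf ef\in V_x^+$ and fix $z\in\mathbb C_+$. By Cauchy's formula and (3.1),

$$2\pi i\,k(z)=\int r_zk=\int w(r_z-f_z^+)k.$$

The function $r_z-f_z^+\in\mathcal V^-$ is within $o(1)$ of some $v\in V_x^-$, and $\mathbf ev\in\mathcal P$. Hence, uniformly in $f$,

$$|k(z)|\le C_zn(f)+o(1)\|f\|_w.\tag{3.2}$$

The function $\exp(i\theta+\mathsf H\theta)$ extends holomorphically to $\mathbb C_-$. The extension is continuous up to the boundary and equals $1$ at infinity. Approximating it uniformly, we find a finite sum $\rho=1+\sum c_jr_{z_j}$ with $z_j\in\mathbb C_+$, and $\delta>0$, such that $\operatorname{Re}(w\bar\rho)\ge\delta|w|$.

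Define

$$g=\rho f-\mathbf e^{-1}\sum_jc_jk(z_j)r_{z_j}.$$

The poles cancel, so $g\in\mathcal P$. By (3.2), $\|g-\rho f\|_w\le Cn(f)+o(1)\|f\|_w$. In particular $\|g\|_w\le C\|f\|_w$. Therefore

$$\delta\|f\|_w^2\le\Big|\int wf\bar g\Big|+\|f\|_w\|g-\rho f\|_w\le Cn(f)\|f\|_w+o(1)\|f\|_w^2.\qquad\blacksquare$$

### 3.3 Convergence of the form

Let $H\subset L^2(\Gamma)$ be the Hardy space of the interior of $\Gamma$, and $\mathsf P$ the Cauchy projection onto it. Put

$$T_x^{\epsilon',\epsilon}(\psi,\phi)=T_x(\mathbf e^{-\epsilon'}\psi,\mathbf e^{\epsilon}\phi),\qquad
T^\epsilon(\psi,\phi)=-\epsilon\oint_\Gamma\psi\,\alpha^{-\epsilon}\,\mathsf P(\alpha^\epsilon\phi).$$

**Lemma 5.** In the norm of bilinear forms on $H$, we have $T_x^{\epsilon,\epsilon}\to T^\epsilon$ and $T_x^{-\epsilon,\epsilon}\to0$. Under the hypotheses of Theorem 1(c), the errors are $O(x^{-1})$ and $O(x^{-1/2})$ respectively.

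*Proof.* Let $y,z$ range over a compact subset of $\mathbb C\setminus J$. Put

$$\delta_x=\max_{\epsilon,z}\operatorname{dist}_w(f_z^\epsilon,V_x^{-\epsilon}).$$

By density and compactness, $\delta_x\to0$.

Write $(I+\Pi F)^{-1}(\mathbf e^\epsilon r_z)=\mathbf e^\epsilon(r_z-f)$ with $f\in V_x^{-\epsilon}$. By (2.1) and (3.1),

$$\int w(f-f_z^\epsilon)k=0\qquad(k\in V_x^\epsilon).\tag{3.3}$$

For any $v\in V_x^{-\epsilon}$, Lemma 4 and (3.3) give $\|f-v\|_w\le C\|f_z^\epsilon-v\|_w$. Hence $\|f-f_z^\epsilon\|_w\le C\delta_x$.

Now apply (3.1) at the point $y$, first to $f\in V_x^{-\epsilon}$ and then to $\mathbf e^{2\epsilon}f\in V_x^\epsilon$. We obtain

$$T_x^{\epsilon,\epsilon}(r_y,r_z)=\int\big(Fr_yr_z-wf_y^{-\epsilon}f_z^\epsilon\big)+O(\delta_x^2),\tag{3.4}$$

$$T_x^{-\epsilon,\epsilon}(r_y,r_z)=\int e^{i\epsilon xu}\big(Fr_yr_z-wf_y^{\epsilon}f_z^\epsilon\big)+O(\delta_x).\tag{3.5}$$

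The error in (3.4) is $\int wf_y^{-\epsilon}(f_z^\epsilon-f)$. It is quadratic because (3.3) lets us subtract from $f_y^{-\epsilon}$ any element of $V_x^\epsilon$.

The integral in (3.5) tends to zero uniformly, by the Riemann–Lebesgue lemma and compactness. For $\epsilon=+$, the integrand in (3.4) is

$$r_yr_z\Big(-1+\frac{\alpha_-}{\alpha(y)}+\frac{\alpha(z)}{\alpha_+}-\frac{\alpha(z)}{\alpha(y)}\Big).$$

For $y,z\in\mathbb C_+$ only the third term contributes, and it is evaluated by residues. The case $\epsilon=-$ follows by exchanging $y$ and $z$. By analytic continuation, the limit in (3.4) is

$$2\pi i\epsilon\,\frac{1-(\alpha(z)/\alpha(y))^\epsilon}{z-y}\qquad(y,z\notin J).\tag{3.6}$$

On $J$, every $\phi\in H$ equals $-\frac1{2\pi i}\oint_\Gamma\phi(z)r_z\,dz$. So uniform convergence for $y,z\in\Gamma$ gives norm convergence of the forms. For $y,z$ outside $\Gamma$ we have $\mathsf P(\alpha^\epsilon r_z)=\alpha^\epsilon(z)r_z$, so $T^\epsilon(r_y,r_z)$ also equals (3.6). These $r_z$ span a dense subspace of $H$, which identifies the limit.

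In case (c), $\|\nu(\cdot+h)-\nu\|_2=O(|h|^{1/2})$. The functions $\log\alpha_\pm$ are, up to sign, Riesz projections of $\nu$. So they satisfy the same bound, and their real parts $\mp\nu/2$ are bounded. It follows that $w$, $\alpha_\pm$, $1/\alpha_\pm$ and $f_z^\epsilon$ are bounded and satisfy this bound too, uniformly in $z$.

Hence the Fourier tail of $f_z^\epsilon$ beyond $x$ has $L^2$ norm $O(x^{-1/2})$, that is, $\delta_x=O(x^{-1/2})$. The bracket in (3.5) has $L^1$ modulus of continuity $O(|h|^{1/2})$, so that integral is also $O(x^{-1/2})$. ∎

### 3.4 The determinants

Change variables to $u=p(\lambda)$, and let $q=p^{-1}$. The hypotheses are preserved. In this subsection $J,F,\nu,\Gamma,\alpha,\mathsf P$ refer to the variable $u$. Let $\alpha_0$ and $\mathsf P_0$ be the original function $\alpha$ and the original Cauchy projection, transported to that variable.

The kernels

$$Y_0(u,v)=\frac1{2\pi i}\Big(\frac{q'(v)}{q(u)-q(v)}-\frac1{u-v}\Big),\qquad Y_\epsilon(u,v)=\frac{q'(v)}{2\pi i(q(u)-q(v)+i\epsilon c)}$$

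are analytic near $J\times J$. Apart from the factor $F$, both $S$ and $\widetilde S$ become

$$\Pi(u,v)+\sum_{\epsilon}\epsilon\,\mathbf e^\epsilon(u)A_\epsilon(u,v)\mathbf e^{-\epsilon}(v),\qquad A_\epsilon=Y_0-\iota Y_\epsilon,$$

with $\iota=1$ for $S$ and $\iota=0$ for $\widetilde S$.

By the rule $\det(I+AB)=\det(I+BA)$, each determinant equals $\det(I+\Pi F)\det(I+\mathcal M)$. Here $\mathcal M$ acts on $H\oplus H$ by

$$(\mathcal M_{\epsilon'\epsilon}\phi)(u)=\epsilon'\,T_x^{\epsilon',\epsilon}(A_{\epsilon'}(u,\cdot),\phi).$$

Cauchy's formula in $u$, on a slightly larger loop, writes each block as an integral of rank-one operators. So Lemma 5 gives convergence of $\mathcal M$ in trace norm, and

$$\det(I+\mathcal M)\to\prod_\epsilon{\det}_H\big(I-A_\epsilon\alpha^{-\epsilon}\mathsf P\alpha^\epsilon\big),\tag{3.7}$$

where $A_\epsilon$ now acts by integration over $\Gamma$.

In case (c) the error in (3.7) is $O(1/x)$. Indeed, the determinant is unchanged when both off-diagonal blocks change sign, so they contribute only quadratically.

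The functions $\alpha^{\pm1}$ are holomorphic outside $\Gamma$, including at infinity. So $\mathsf P\alpha^\epsilon$ and $\mathsf P\alpha^{-\epsilon}$ are mutually inverse on $H$. The same is true of $\mathsf P_0\alpha_0^{\pm\epsilon}$. Also $\mathsf P_0=\mathsf P-Y_0$ and $\alpha=\alpha_0e^{-\eta}$, where $\eta(u)=\int_J Y_0(u,v)\nu(v)\,dv$ is holomorphic inside and on $\Gamma$. Therefore

$$I-A_\epsilon\alpha^{-\epsilon}\mathsf P\alpha^\epsilon=\big[(\mathsf P_0+\iota Y_\epsilon)\alpha_0^{-\epsilon}\big]\,\big[e^{\epsilon\eta}\,\mathsf P\alpha^\epsilon\big]\qquad\text{on }H.$$

For $\iota=0$ this operator is invertible, so $\det(I+\widetilde S)\ne0$ for large $x$. The quotient of its determinants for $\iota=1$ and $\iota=0$ is

$${\det}_H(I+Y_\epsilon\alpha_0^{-\epsilon}\mathsf P_0\alpha_0^\epsilon)={\det}_{L^2(\Gamma)}(I+\alpha_0^{-\epsilon}\mathsf P_0\alpha_0^\epsilon Y_\epsilon).$$

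In the variable $\lambda$, the kernel $Y_\epsilon$ has its only pole at $\lambda=\mu-i\epsilon c$, which is outside the loop. So $\alpha_0^{-\epsilon}\mathsf P_0\alpha_0^\epsilon Y_\epsilon=U_\epsilon$. This proves (a). Part (c) follows once (b) is proved.

### 3.5 Nonvanishing

Since $\mathcal E(F)$ does not depend on $p$, take $p(\lambda)=\lambda$, and take $\Gamma\subset\{|\operatorname{Im}u|\le c/4\}$. Then

$$-\epsilon Y_\epsilon(u,v)=\frac1{2\pi}\int_0^\infty e^{-cs+i\epsilon s(u-v)}ds.\tag{3.8}$$

A null vector $\phi\in H$ of the operator in (3.7), with $\iota=1$, therefore satisfies

$$\phi(u)=\int_0^\infty\gamma(s)e^{i\epsilon su}ds,\qquad\gamma(s)=-\frac{e^{-cs}}{2\pi}T^\epsilon(e^{-i\epsilon s\,\cdot},\phi)=O(e^{-3cs/4}).$$

With $\phi^*(u)=\overline{\phi(\bar u)}$, this gives

$$-T^\epsilon(\phi^*,\phi)=2\pi\int_0^\infty e^{cs}|\gamma|^2ds.$$

Since $\mathbf e^\epsilon\phi\perp\mathcal P$, (2.2) and Lemma 5 bound the left side by $\|\phi\|_2^2=2\pi\int|\gamma|^2$. Hence $\gamma=0$. This proves (b). ∎

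## 4. Reduction to a Bessel determinant

We now assume the hypotheses of Theorem 2. All constants depend only on $a,b,c,M$.

Let $\sigma(s)=e^{-cs}$ and

$$K_0(s,s')=\int_0^LJ_0(2\sqrt{rs})J_0(2\sqrt{rs'})\,dr.$$

The Hankel transform with kernel $J_0(2\sqrt{rs})$ is unitary on $L^2(\mathbb R_+)$, so $K_0$ is an orthogonal projection. Put $G=I-\sigma^{1/2}K_0\sigma^{1/2}$. By scaling, $D(N)=\det G$ depends only on $N=2\sqrt{L/c}$.

Theorem 2 follows from the next two propositions.

**Proposition 6.** For $L\ge L_0$, we have $R_x=D(N)^2(1+O(L^{-1/2}))$.

**Proposition 7.** As $N\to\infty$,

$$\log D(N)=-\frac{\zeta(3/2)}{2\sqrt\pi}N+\frac12\log(\pi N)+\frac{\kappa_*}2+O(1/N).$$

This section proves Proposition 6.

### 4.1 Exact identities

Define $K(k,k')=-\frac1{2\pi}T_x(e^{-iku},e^{ik'u})$. Since $T_x$ is real and symmetric,

$$K(k,k')=K(-k',-k)=\overline{K(k',k)}.\tag{4.1}$$

By (3.8),

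$$(S-\widetilde S)(u,v)=\frac{F(u)}{2\pi}\int_{|k|>t}e^{-c(|k|-t)}e^{ik(u-v)}dk.$$

This is a product of two Hilbert–Schmidt operators, and exchanging them gives

$$R_x=\det(I-\sigma^{1/2}\mathbf K\sigma^{1/2})\quad\text{on }L^2(\mathbb R_+)^2.\tag{4.2}$$

The blocks of $\mathbf K$ are $K_{\epsilon\epsilon'}(s,s')=K(\epsilon(t+s),\epsilon'(t+s'))$. By (4.1), $K_{--}=\overline{K_{++}}$ and $K_{-+}=\overline{K_{+-}}$.

For $\mathcal T=F(I+\Pi F)^{-1}$ we have $[\mathcal T,u]=\mathcal T[u,\Pi]\mathcal T$ and $\partial_t\mathcal T=-\mathcal T(\partial_t\Pi)\mathcal T$. The kernels of $i[u,\Pi]$ and $\partial_t\Pi$ are $\frac1{2\pi}(e^{it(u-v)}\mp e^{-it(u-v)})$, respectively. Hence

$$(\partial_k+\partial_{k'})K=-K(k,t)K(t,k')+K(k,-t)K(-t,k'),\tag{4.3}$$

$$\partial_tK=K(k,t)K(t,k')+K(k,-t)K(-t,k').$$

The formula for $\partial_t\Pi$ also gives $-\partial_t\log\det(I+\Pi F)=K(t,t)+K(-t,-t)$. Since $x=2t$, it follows that

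$$L=K(t,t),\qquad L'(x)=|K(t,-t)|^2.\tag{4.4}$$

Let a hat denote the Laplace transform, and write $f^*(z)=\overline{f(\bar z)}$. Put

$$f_1(s)=K(t+s,t),\qquad f_2(s)=K(t+s,-t),\qquad A=1-\hat f_1,\qquad B=\hat f_2.$$

By (4.1) and (4.3),

$$(\partial_s+\partial_{s'})K_{++}=-f_1(s)\overline{f_1(s')}+f_2(s)\overline{f_2(s')},$$

$$(\partial_s-\partial_{s'})K_{+-}=f_2(s)f_1(s')-f_1(s)f_2(s').$$

The boundary values are $K_{++}(s,0)=\overline{K_{++}(0,s)}=f_1(s)$ and $K_{+-}(s,0)=K_{+-}(0,s)=f_2(s)$. Transforming in both variables, we get

$$\hat K_{++}(z,z')=\frac{1-A(z)A^*(z')+B(z)B^*(z')}{z+z'},\qquad
\hat K_{+-}(z,z')=\frac{A(z)B(z')-B(z)A(z')}{z-z'}.\tag{4.5}$$

Let $\ell=\max(|a|,|b|)$. All these transforms extend holomorphically to $|z|,|z'|>\ell$, including infinity. This is clear from the definition of $K$; for example,

$$\hat K_{++}(z,z')=-\frac1{2\pi}T_x\Big(\frac{e^{-itu}}{z+iu},\frac{e^{itu}}{z'-iu}\Big).\tag{4.6}$$

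Setting $z'=-z$ in the first numerator of (4.5) therefore gives

$$A(z)A^*(-z)-B(z)B^*(-z)=1.\tag{4.7}$$

### 4.2 Uniform bounds

By (4.5), $|A(z)|^2-|B(z)|^2=1-2\operatorname{Re}z\cdot\hat K_{++}(z,\bar z)$. We bound this in the two half-planes, using (4.6).

- If $\operatorname{Re}z>0$, then (2.2) gives $\hat K_{++}(z,\bar z)\le1/(2\operatorname{Re}z)$. So $|B|\le|A|$.
- By (2.3), $\hat K_{++}(z,\bar z)\ge-M/(2\pi(|z|-\ell)^2)$. So there is a constant $r_0>\ell$ such that $|A|^2-|B|^2\ge\frac12$ when $\operatorname{Re}z\le0$ and $|z|\ge r_0$.

By (4.7), $A$ and $B$ have no common zero. Hence $A\ne0$ on $|z|\ge r_0$, and Schwarz's lemma applied to $m=B/A$ gives

$$|m(z)|\le r_0/|z|\qquad(|z|\ge r_0).\tag{4.8}$$

Since $m(z)=K(t,-t)/z+\cdots$, (4.4) gives $0\le L'\le r_0^2$ for all $x$. By (2.3), $K(k,k)$ is nondecreasing in $x$. Therefore

$$K_{\epsilon\epsilon}(s,s)\le L(x+2s)\le L(x)+2r_0^2s.\tag{4.9}$$

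Now let $L\ge1$. Write $\log A(z)=\sum_{j\ge1}A_jz^{-j}$, so that $A_1=-L$. Put $r=2r_0$ and $y(\vartheta)=\log|A(re^{i\vartheta})|$.

On the left half of the circle $|z|=r$ we have $|A|^2\ge\frac12$. By (4.7) and (4.8), $|A(z)A(-\bar z)|\le\frac43$ on that circle, so $|A|\le2$ on its right half. Thus $y\cos\vartheta\le\log2$ everywhere. Since $\int_0^{2\pi}y\cos\vartheta\,d\vartheta=-\pi L/r$, it follows that $\int_0^{2\pi}|y\cos\vartheta|\,d\vartheta\le CL$.

With $A_0=0$, we have for $j\ge1$

$$A_{j+1}r^{-j-1}+A_{j-1}r^{1-j}=\frac2\pi\int_0^{2\pi}y(\vartheta)\cos\vartheta\,e^{ij\vartheta}d\vartheta.$$

By induction, $|A_j|\le CLjr^j$. Comparing coefficients of $z^{-2}$ in (4.7) also gives $2\operatorname{Re}A_2=-|K(t,-t)|^2=O(1)$.

Next we remove $\operatorname{Im}A_2$. Replace $K(k,k')$ by $e^{-i\eta(k-k')}K(k,k')$, where $\eta=-\operatorname{Im}A_2/L=O(1)$. This preserves (4.1)–(4.3), (4.5), (4.7) and (4.9). It replaces $A(z)$ by $A(z+i\eta)$ and $m(z)$ by $e^{-2i\eta t}m(z+i\eta)$. In particular $A_2$ becomes $A_2+i\eta L=\operatorname{Re}A_2$.

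After this replacement, put $\Theta(z)=e^{L/z}A(z)$. Then

$$\log\Theta(z)=A_2z^{-2}+O(L|z|^{-3}),\qquad A_2=O(1),\qquad m(z)=O(1/|z|)\qquad(|z|\ge C).\tag{4.10}$$

### 4.3 Expansion about the Bessel kernel

Let $\phi_j(s)=(s/L)^{j/2}J_j(2\sqrt{Ls})$ for $j\ge0$. Then

$$\hat\phi_j(z)=z^{-j-1}e^{-L/z},\qquad\hat K_0(z,z')=\frac{1-e^{-L/z-L/z'}}{z+z'}.$$

Put $\xi=1/z$ and $\xi'=1/z'$. By (4.5),

$$\hat K_{++}-\hat K_0=\hat\phi_0(z)\hat\phi_0(z')E^+,\qquad\hat K_{+-}=\hat\phi_0(z)\hat\phi_0(z')E^-,$$

where

$$E^+=\frac{1-\Theta(z)\Theta^*(z')(1-m(z)m^*(z'))}{\xi+\xi'},\qquad E^-=\frac{\Theta(z)\Theta(z')(m(z')-m(z))}{\xi'-\xi}.$$

Each numerator vanishes where its denominator does; for $E^+$ this is (4.7). So for large $L$ the functions $E^\pm=\sum_{j,l\ge0}E^\pm_{jl}\xi^j\xi'^l$ are holomorphic on $|\xi|,|\xi'|\le2L^{-1/3}$.

By (4.10), the numerators are $O(1)$ on this bidisc, and their Taylor coefficients of total degree at most $2$ are $O(1)$. The first fact, with Cauchy's estimate on $|\xi|=L^{-1/3}$, $|\xi'|=2L^{-1/3}$, bounds all the coefficients. The second improves the lowest ones:

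$$|E_{jl}^\pm|\le CL^{(j+l+1)/3}\ \text{ for all }j,l,\qquad|E_{jl}^\pm|\le C\ \text{ for }j+l\le1.\tag{4.11}$$

Inverting the Laplace transforms by integration over large circles, we obtain, locally uniformly,

$$K_{++}-K_0=\sum_{j,l}E_{jl}^+\phi_j(s)\phi_l(s'),\qquad K_{+-}=\sum_{j,l}E_{jl}^-\phi_j(s)\phi_l(s').\tag{4.12}$$

### 4.4 The trace-norm estimate

Let $G$ and $K_0$ act diagonally on $L^2(\mathbb R_+)^2$. By (4.2), Proposition 6 follows from

$$\big\|G^{-1/2}\sigma^{1/2}(\mathbf K-K_0)\sigma^{1/2}G^{-1/2}\big\|_1\le CL^{-1/2}.\tag{4.13}$$

**Truncation.** A unit vector $f\in\operatorname{Ran}K_0$ satisfies $|f(s)|^2\le K_0(s,s)\le L$. So at least half of its mass lies in $s\ge1/(2L)$, and $\int(1-\sigma)|f|^2\ge\frac12(1-e^{-c/(2L)})$. Since $\|\sigma^{1/2}K_0\sigma^{1/2}\|=\|K_0\sigma K_0\|$, this gives $\|G^{-1}\|\le CL$.

Let $s_0=L^{1/6}$ and $\chi=\mathbf 1_{[0,s_0]}$. Suppose $Z$ is a continuous positive semidefinite kernel with diagonal at most $C(L+s)$. The Cauchy–Schwarz inequality for Hilbert–Schmidt norms gives

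$$\|\sigma^{1/2}(Z-\chi Z\chi)\sigma^{1/2}\|_1\le CLe^{-cs_0/2}.$$

The kernel $K_0$ is of this kind. The kernel $\mathbf K$ is a difference of two such kernels, by (4.9) and because (2.3) shows that $K(k,k')+\frac1{2\pi}\int F_+e^{-i(k-k')(u+\eta)}du$ is positive semidefinite.

So in (4.13) we may replace $\mathbf K-K_0$ by $\chi(\mathbf K-K_0)\chi$, at a cost $O(L^2e^{-cs_0/2})$. By (4.12), it remains to prove

$$\sum_{j,l}|E_{jl}^\pm|\gamma_j\gamma_l\le CL^{-1/2},\tag{4.14}$$

where $\gamma_j=\|\chi\phi_j\|_*$ and $\|f\|_*=\|G^{-1/2}\sigma^{1/2}f\|_2$.

**Bounds on $\gamma_j$.** We have $G=(1-\sigma)+\sigma^{1/2}(I-K_0)\sigma^{1/2}$, and $G$ dominates each of these two nonnegative terms. By duality,

$$\|f\|_*^2\le\int_0^\infty\frac{|f(s)|^2}{e^{cs}-1}ds,\qquad\text{and}\qquad\|f\|_*\le\|f\|_2\ \text{ if }K_0f=0.\tag{4.15}$$

For $j\ge1$, use the first bound with $J_j(y)^2\le C_j/y$, and then with $|J_j|\le1$. This gives

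$$\gamma_j\le C_jL^{-j/2-1/4},\qquad\gamma_j\le c^{-1/2}(s_0/L)^{j/2}=c^{-1/2}L^{-5j/12}.\tag{4.16}$$

For $j=0$ put

$$\psi(s)=L^{-1/2}\int_L^{L+\sqrt L}J_0(2\sqrt{rs})\,dr.$$

By unitarity of the Hankel transform, $K_0\psi=0$ and $\|\psi\|_2=L^{-1/4}$. Since $\partial_rJ_0(2\sqrt{rs})=-\sqrt{s/r}\,J_1(2\sqrt{rs})$, we have $|\phi_0-\psi|\le C(s/L)^{1/4}$. Apply (4.15) to the three terms of

$$\chi\phi_0=\psi+(\phi_0-\psi)-(1-\chi)\phi_0.$$

The result is $\gamma_0\le CL^{-1/4}$.

**Summation.** By (4.11), the terms of (4.14) with $j+l\le1$ are $O(L^{-1/2})$. Put $\Sigma_n=\sum_{j\ge n}L^{j/3}\gamma_j$. Use the bound $\gamma_j\le C_jL^{-j/2-1/4}$ for $0\le j\le6$, and the second bound in (4.16) for $j\ge7$. This gives

$$\Sigma_n\le CL^{-n/6-1/4}\qquad(n=0,1,2).$$

The terms of (4.14) with $j+l\ge2$ therefore sum to at most

$$CL^{1/3}(2\Sigma_0\Sigma_2+\Sigma_1^2)\le CL^{-1/2}.$$

This proves Proposition 6. ∎

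## 5. Proof of Proposition 7

The notation of this section is independent of Section 4. Rescale by $u=cs$, and let $\mathcal H$ be the range of the rescaled projection $K_0$. By the Paley–Wiener theorem, applied to $f(y_1^2+y_2^2)$, the space $\mathcal H$ consists of the entire functions $f\in L^2(\mathbb R_+)$ that are $O(e^{N|\operatorname{Im}\sqrt u|})$.

Put $\omega(u)=1-e^{-u}$ and $h=\log\omega$. For $0\le\tau\le1$ let $D_\tau=\det_{\mathcal H}(K_0\omega^\tau K_0)$. Then $D_0=1$ and $D_1=D(N)$. Since $h\in L^1$ and $K_0$ is a bounded kernel, we may differentiate:

$$\partial_\tau\log D_\tau=\int_0^\infty h(u)\,\omega^\tau(u)\,k_\tau(u,u)\,du.\tag{5.1}$$

Here $k_\tau$ is the reproducing kernel of $\mathcal H$ in $L^2(\omega^\tau du)$. All estimates in $N$ below are uniform in $\tau$.

### 5.1 The reproducing kernel

The function $V(u)=\log(\omega(u)/u)$ is holomorphic in the sector $\Omega=\{|\arg(u+2)|<\pi/3\}$, where $V'=O(1/(1+|u|))$. Define

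$$Q(u)=\frac1{2\pi}\int_0^\infty\frac{V(v)-V(u)}{v-u}\frac{dv}{\sqrt v}.$$

The difference quotient is $O(\log(2+v)/(1+v))$, uniformly for $u\in\Omega$. So $Q$ is holomorphic and bounded in $\Omega$, and $Q'=O(1/(1+u))$ on $\mathbb R_+$. Put $n(u)=N-\tau Q(u)$ and $\varphi(u)=n(u)\sqrt u$. Let

$$B_\tau(y)=\frac1y\int_0^yrJ_\tau(r)^2dr=\frac12\Big[yJ_\tau'(y)^2+\Big(y-\frac{\tau^2}y\Big)J_\tau(y)^2\Big].$$

**Lemma 8.** For large $N$ and all $u>0$,

$$\omega^\tau(u)k_\tau(u,u)=\varphi'(u)B_\tau(\varphi(u))+O\big(N^{-1}(u^{-1/2}+u^{1/2})\big).$$

*Proof.* For $u\notin[0,\infty)$ define the Szegő function

$$d(u)=\exp\Big(\frac{\sqrt{-u}}{2\pi}\int_0^\infty\frac{h(v)\,dv}{(v-u)\sqrt v}\Big).$$

Rotating the ray of integration away from $u$ shows that $\log d$ is bounded for $|u|\ge1$. Writing $h(v)=\log v+V(v)$ gives $d=(-u)^{1/2}e^{V/2+\sqrt{-u}\,Q}$ in $\Omega\setminus[0,\infty)$.

In that region put $\xi=n\sqrt{-u}$ and $W=(-u)^{\tau/2}e^{\tau V/2}$, so that $e^\xi/W=e^{N\sqrt{-u}}d^{-\tau}$. Let $\beta=(4\tau^2+3)/8$ and $\sigma_3=\operatorname{diag}(1,-1)$. With the modified Bessel functions $\mathrm I_\tau,\mathrm K_\tau$, define

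$$P=n^{\sigma_3/2}\begin{pmatrix}\mathrm I_\tau(\xi)&\frac1{\pi i}\mathrm K_\tau(\xi)\\[2pt](\xi\partial_\xi+\beta)\mathrm I_\tau(\xi)&\frac1{\pi i}(\xi\partial_\xi+\beta)\mathrm K_\tau(\xi)\end{pmatrix}W^{-\sigma_3},$$

$$P_\infty=\frac{(-u)^{-\sigma_3/4}}{\sqrt{2\pi}}\begin{pmatrix}1&-i\\1&i\end{pmatrix}\big(e^{N\sqrt{-u}}d^{-\tau}\big)^{\sigma_3}.$$

The Wronskian and connection formulas [DLMF, §§10.27–10.28] give the following facts.

- Both matrices have determinant $i/\pi$.
- The first column of $P$ is holomorphic in $\Omega$. On $\mathbb R_+$ it equals $\omega^{-\tau/2}n^{\sigma_3/2}\mathbf j$, where $\mathbf j=\big(J_\tau(\varphi),\ \varphi J_\tau'(\varphi)+\beta J_\tau(\varphi)\big)^T$.
- The second column is at most logarithmic at $0$. Its jump across $\mathbb R_+$ (upper value minus lower value) is $\omega^\tau$ times the first column.

Let $\Lambda=\{|\arg(u+1)|<\pi/4\}$. In a neighbourhood of $\partial\Lambda$ of small fixed width, $|\xi|\asymp N|u|^{1/2}$, and $|\arg\xi|$ is bounded by a constant less than $\pi/2$.

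We use the large-argument expansions [DLMF, §10.40]. The series for $\mathrm K_\tau$ is that for $\mathrm I_\tau$ with $\xi$ replaced by $-\xi$, and $\beta$ cancels the $1/\xi$ term in the second row. Separating even and odd powers of $\xi$ gives

$$PP_\infty^{-1}=(-u)^{-\sigma_3/4}\begin{pmatrix}1+O(\xi^{-2})&O(\xi^{-1})\\O(\xi^{-3})&1+O(\xi^{-2})\end{pmatrix}(-u)^{\sigma_3/4}=I+O\Big(\frac1{N|u|}\Big).$$

This matrix is analytic near $\partial\Lambda$, and it is $I+O(1/N)$ in $L^2\cap L^\infty(\partial\Lambda)$. Small-norm Riemann–Hilbert theory [D, Ch. 7] therefore provides a matrix $Z$, holomorphic off $\partial\Lambda$, with $\det Z=1$ and $Z=I+O(1/N)$ uniformly, such that

$$\Psi=ZP\ \text{ in }\Lambda,\qquad\Psi=ZP_\infty\ \text{ outside }\Lambda$$

has no jump on $\partial\Lambda$. By Cauchy's estimate, $Z'=O(1/N)$ on $\mathbb R_+$.

Let $\psi,\tilde\psi$ be the columns of $\Psi$. Then $\psi$ is entire, and $\tilde\psi_+-\tilde\psi_-=\omega^\tau\psi$ on $\mathbb R_+$. For fixed $N$ and $u\to\infty$,

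$$\psi=O\big(|u|^{1/4}e^{N|\operatorname{Im}\sqrt u|}\big),\qquad\tilde\psi=O\big(|u|^{1/4}e^{-N|\operatorname{Im}\sqrt u|}\big).$$

Hence

$$k(u,v)=\frac{\det(\psi(u),\psi(v))}{2(u-v)}$$

belongs to $\mathcal H$ as a function of $u$.

The Hankel transforms $f$ of functions in $C_c^\infty(0,N^2/4)$ are dense in $\mathcal H$. They are $O(|u|^{-j}e^{N|\operatorname{Im}\sqrt u|})$ for every $j$. For such $f$, apply Cauchy's formula in $\mathbb C\setminus[0,\infty)$ to $u\mapsto f(u)\det(\tilde\psi(u),\psi(v))$. Its value at $u=v$ is $-if(v)/\pi$, so

$$f(v)=\int_0^\infty f(u)k(u,v)\omega^\tau(u)\,du.$$

Thus $k=k_\tau$, and $k_\tau(u,u)=\frac12\det(\psi',\psi)$. With $\mathbf v=n^{\sigma_3/2}\mathbf j$, this reads

$$2\omega^\tau k_\tau(u,u)=\det(\mathbf j',\mathbf j)+\det\Big(\Big(Z^{-1}Z'+\frac{n'}{2n}\sigma_3\Big)\mathbf v,\ \mathbf v\Big).$$

By Bessel's equation the first term is $2\varphi'B_\tau(\varphi)$. The second is $O(|\mathbf v|^2/N)$, and $|\mathbf v|^2\le C(u^{-1/2}+u^{1/2})$. ∎

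### 5.2 Evaluation of the integrals

By (5.1) and Lemma 8,

$$\partial_\tau\log D_\tau=\frac1\pi\int_0^\infty h\varphi'\,du+\int_0^\infty h\Big(B_\tau(\varphi)-\frac1\pi\Big)\varphi'\,du+O(1/N).\tag{5.2}$$

**The first term.** Insert $h=-\sum_{j\ge1}e^{-ju}/j$ and integrate by parts. The first term becomes

$$-\frac{\zeta(3/2)}{2\sqrt\pi}N+\frac\tau\pi\sum_{j\ge1}\int_0^\infty e^{-ju}\sqrt u\,Q(u)\,du.$$

Now use $V=h-\log u$, together with

$$\int_0^\infty\frac{\log r}{(r-1)\sqrt r}dr=\pi^2,\qquad\frac{h(v)-h(u)}{v-u}=\sum_{l\ge1}\int_0^1e^{-l(\vartheta v+(1-\vartheta)u)}d\vartheta.$$

All terms of the last series are positive, so

$$\int_0^\infty e^{-ju}\sqrt u\,Q\,du=\frac14\sum_{l\ge1}\int_0^1\frac{d\vartheta}{(j+l-l\vartheta)^{3/2}(l\vartheta)^{1/2}}-\frac\pi{2j}=\frac12\sum_{l\ge1}\frac1{(j+l)\sqrt{jl}}-\frac\pi{2j}.$$

The first term of (5.2) is therefore $-\frac{\zeta(3/2)}{2\sqrt\pi}N+\tau\kappa_*$.

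**The second term.** Write $h=2\log(\varphi/N)+g$, where $g=V-2\log(n/N)$. Then $g(0)=O(1/N)$ and $g'=O(1/(1+u))$. Since

$$B_\tau(y)=\frac1\pi-\frac{\cos(2y-\pi\tau)}{2\pi y}+O(y^{-2}),$$

we have $\int_y^\infty(B_\tau-1/\pi)=O(1/(1+y))$. After an integration by parts, the contribution of $g$ is at most

$$\frac CN+C\int_0^\infty\frac{du}{(1+u)N\sqrt u}=O(1/N).$$

The remaining contribution is $2\mathfrak M'(0)-2\mathfrak M(0)\log N$, where

$$\mathfrak M(z)=\int_0^\infty y^z\Big(B_\tau(y)-\frac1\pi\Big)dy,\qquad|\operatorname{Re}z|<1.$$

Splitting the integral at $y=1$ shows that $\mathfrak M$ is the analytic continuation, from $-2<\operatorname{Re}z<-1$, of

$$\int_0^\infty y^zB_\tau(y)\,dy=-\frac1z\int_0^\infty r^{1+z}J_\tau(r)^2dr.$$

The Weber–Schafheitlin integral [DLMF, 10.22.57] then gives

$$\mathfrak M(z)=-\frac{2^{z-1}(\tau-z/2)}{1+z}\cdot\frac{\Gamma(1-z)\,\Gamma(1+\tau+z/2)}{\Gamma(1-z/2)^2\,\Gamma(1+\tau-z/2)}.$$

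In particular,

$$\mathfrak M(0)=-\frac\tau2,\qquad\mathfrak M'(0)=\frac14-\frac\tau2\Big(\log2-1+\frac{\Gamma'}{\Gamma}(1+\tau)\Big).$$

Altogether,

$$\partial_\tau\log D_\tau=-\frac{\zeta(3/2)}{2\sqrt\pi}N+\frac12+\tau\Big(\kappa_*+\log\frac N2+1-\frac{\Gamma'}\Gamma(1+\tau)\Big)+O(1/N).$$

By Raabe's formula, $\int_0^1\tau\frac{\Gamma'}\Gamma(1+\tau)\,d\tau=1-\frac12\log2\pi$. Integrating over $0\le\tau\le1$ proves Proposition 7, and with it Theorem 2. ∎

## 6. Proof of Corollary 3

Suppose first that $\log(1+F)\in L^1$. By Theorem 1, $R_x\to\mathcal E(F)\ne0$. By (4.4) and Lemma 5,

$$L(x)=-\frac1{2\pi}T_x^{+,+}(1,1)\ \longrightarrow\ \frac1{2\pi}\oint_\Gamma\alpha^{-1}=-\frac1{2\pi}\int_J\log(1+F).\tag{6.1}$$

Letting $x\to\infty$ in (1.2) proves (c).

Suppose next that $\log(1+F)\notin L^1$. Since $F\in L^1$, this means $\int_J\log(1+F)=-\infty$. By (2.3), $L(x)$ does not increase when $F$ is replaced by $F+\varepsilon\mathbf 1_J$. So (6.1) gives

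$$\liminf_{x\to\infty}L(x)\ge-\frac1{2\pi}\int_J\log(1+F+\varepsilon)$$

for every $\varepsilon>0$. Hence $L(x)\to\infty$, and (1.2) shows that $R_x\to0$. This proves (a).

For $F\equiv-1$, the determinant $\det(I+\widetilde S)$ is the classical gap probability $P_s$ of the kernel $\sin s(u-v)/\pi(u-v)$ on $[-1,1]$, with $s=x(b-a)/4$. It is known that $\frac d{ds}\log P_s=-s+O(1)$ as $s\to\infty$ [W, DIZ]. Therefore

$$L=\frac{(b-a)^2}{16}x+O(1),\qquad N=\frac{b-a}2\sqrt{\frac xc}+O(x^{-1/2}).$$

Substituting in (1.2) proves (b). ∎
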